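\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\IIJO}{\mathrm{IIJO}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Loop Spaces and the Homology of\\ Multiple Conjugation Quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}
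\maketitle

\begin{abstract}
Carter, Ishii, Saito and Tanaka defined a homology theory for multiple conjugation quandles (MCQs), and raised the problem of finding cocycles that do not come from the earlier theory of Ishii, Iwakiri, Jang and Oshiro (IIJO). In this paper, the homology of every MCQ is identified, in all degrees and for all sets of region colors, with that of a homotopy fiber of a map between spaces built from classifying spaces of groups and crossed modules. For a $G$-family of quandles, the group homology of $G$ splits off by a K\"unneth formula. The problem on cocycles is then settled. Non-trivial $2$-cocycles outside the IIJO theory exist, but every cocycle invariant of handlebody-links is an IIJO invariant for a larger set of region colors. In degree three the MCQ theory is strictly stronger. For the $\SL(2,\Z_p)$-family on $\Z_p^2$, $p\ge5$, an explicit quartic cocycle is given that is non-trivial on handlebody-knots and determines all cocycle invariants of the family.
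\end{abstract}

\section{Introduction}

In this paper, the homology of multiple conjugation quandles is described in all degrees in terms of loop spaces, and the description is used to decide which invariants of handlebody-links its cocycles produce.

Quandles \cite{Joyce,Matveev} are the algebraic systems by which link diagrams are colored, and their homology \cite{FRS,CJKLS} refines the number of colorings to cocycle invariants. For handlebody-links, the corresponding systems are the $G$-families of quandles \cite{IIJO} and, more generally, the multiple conjugation quandles (MCQs) \cite{Ishii}. An MCQ is a quandle that is a disjoint union of groups. The homology theory of \cite{IIJO}, called \textit{IIJO}, assigns weights only to crossings. Carter, Ishii, Saito and Tanaka \cite{CIST} introduced a larger chain complex, which contains the bar complex of each group and assigns weights to trivalent vertices as well. A classifying space made of prisms, with applications to knotted foams, was constructed in \cite{CLY}.

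Two matters were left open in \cite{CIST}. The homology was not computed beyond degree one, so it was unclear how the group and quandle parts interact. Further, it was unknown whether the larger theory gives anything new. The last section of \cite{CIST} is a search for $2$-cocycles that are not induced from IIJO, with particular attention to $\SL(2,\Z_p)$ acting on $\Z_p^2$, and it ends without a new non-trivial example.

For ordinary racks and quandles, much is known about the homotopy theory behind the homology. Eisermann \cite{Eis14} expressed the second homology by stabilizers in the associated group, and Nosaka \cite{Nos15} related the second homotopy group to third group homology. Clauwens \cite{Clauwens} used a monoid structure on a covering of the rack space. Mostovoy \cite{Mostovoy} obtained rack homology from a simplicial group attached to a pre-crossed module, and our simplicial group is modeled on his. Related deloopings occur for Hurwitz spaces \cite{EVW,Bianchi}. Most recently, Nosaka \cite{Nos26a,Nos26b} used loop space models to compute the integral homology of connected quandles and to study cohomology operations. Ordinary quandles enter our setting as $\Z$-families, and we do not claim the idea of a loop space model as new in that case. Our subject is the complex of \cite{CIST}, for arbitrary groups and arbitrary sets of region colors.

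Definitions are recalled in Sections~\ref{sec:MCQ} and \ref{sec:homology}. The main theorem (Theorem~\ref{thm:main}) is proved in Section~\ref{sec:loop}. Let $X=\coprod G_\lambda$ be an MCQ, $\Gamma$ its associated group, and $\Gamma_\lambda$ the stabilizer of $G_\lambda$. A space $T$ is obtained from $B\Gamma$ by attaching, along $B\Gamma_\lambda$, the classifying space of the crossed module $G_\lambda\to\Gamma_\lambda$, once for each orbit of indices. Then for every subgroup $K$ of $\Gamma$,
\[ H_*(X)_{K\backslash\Gamma}\cong H_*(\text{homotopy fiber of }BK\to T). \]
In Section~\ref{sec:alg} we deduce that $H_2(X)_{K\backslash\Gamma}\cong H_3(T,BK)$, and that for the MCQ of any $G$-family,
\[ H_n(X)\cong\bigoplus_{i=1}^{n}H_i\bigl(G;H_{n-i}(X)_{\widehat Q}\bigr)\qquad(n\ge1) \]
for an explicit $X$-set $\widehat Q$. This formula shows how group homology and quandle homology are combined in the theory.

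The comparison with IIJO is made in Section~\ref{sec:IIJO}. With region colors in $\Gamma$, the two theories agree in degree two for every MCQ, and they can differ in degree three. In Section~\ref{sec:inv} we determine the classes that are represented by colored handlebody-links, and show that every MCQ cocycle invariant is an IIJO invariant once the set of region colors is enlarged. Finally, Section~\ref{sec:cocycles} returns to the search of \cite{CIST}. We explain why it could not succeed for $\SL(2,\Z_p)$, $p\ge5$, without region colors, exhibit an MCQ that does have a non-trivial cocycle outside IIJO, and find all cocycle invariants of the $\SL(2,\Z_p)$-family.

\section{Multiple conjugation quandles}\label{sec:MCQ}

\begin{definition}[\cite{Ishii}]
An \textit{MCQ} is a disjoint union $X=\coprod_{\lambda\in\Lambda}G_\lambda$ of groups, called \textit{components}, with an operation $*$ such that
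\begin{gather*}
a*b=b^{-1}ab,\qquad x*e_\lambda=x,\qquad x*(ab)=(x*a)*b,\\
(x*y)*z=(x*z)*(y*z),\qquad (ab)*x=(a*x)(b*x)
\end{gather*}
for $x,y,z\in X$ and $a,b\in G_\lambda$. Here $e_\lambda$ is the identity of $G_\lambda$, and the last equality includes the requirement that $a*x$ and $b*x$ lie in one component.
\end{definition}

The \textit{associated group} $\As(X)$ has generators $\ve(x)$, $x\in X$, and relations
\[ \ve(x)\ve(y)=\ve(y)\ve(x*y),\qquad \ve(a)\ve(b)=\ve(ab)\quad(a,b\in G_\lambda). \]
An \textit{$X$-set} is a non-empty right $\As(X)$-set $Y$, and we write $y*x$ for $y\,\ve(x)$. If $X$ is finite, then $\As(X)$ is generated by a finite conjugation-invariant set of torsion elements, and is finite by Dicman's lemma \cite[14.5.7]{Robinson}. In computations it is useful to replace $\As(X)$ by a more accessible group.

\begin{definition}
An \textit{augmentation} of $X$ is a group $\Gamma$ with a right action $x\mapsto x^\gamma$ on $X$ that permutes the components by group isomorphisms, and a map $\ve:X\to\Gamma$ that is a homomorphism on each component, such that
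\[ x*y=x^{\ve(y)},\qquad \ve(x^\gamma)=\gamma^{-1}\ve(x)\gamma. \]
We denote by $\Gamma_\lambda$ the stabilizer of $\lambda\in\Lambda$, and by $\Lambda_0$ a set of representatives of the $\Gamma$-orbits in $\Lambda$.
\end{definition}

The group $\As(X)$ is an augmentation, and it has a natural homomorphism to any augmentation $\Gamma$. Thus right $\Gamma$-sets are $X$-sets. Note that $\ve:G_\lambda\to\Gamma_\lambda$ is a crossed module.

\begin{example}\label{ex:basic}
(1) Let $G_0\trianglelefteq\Gamma_0\le\Gamma$ be groups. The disjoint union of the subgroups $\gamma^{-1}G_0\gamma$, one for each coset $\Gamma_0\gamma$, is an MCQ under conjugation, with augmentation $\Gamma$.

(2) A \textit{$G$-family of quandles} \cite{IIJO} is a set $Q$ with operations $*^g$, $g\in G$, for which $X=\coprod_{x\in Q}\{x\}\times G$ is an MCQ under
\[ (x,g)*(y,h)=(x*^hy,h^{-1}gh). \]
We denote by $\widehat Q$ the $X$-set $Q\times G$ with $(x,g)*(y,h)=(x*^hy,gh)$.

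(3) If $G$ acts on a group $M$, then $x*^gy=(xy^{-1})^gy$ makes $Q=M$ a $G$-family. Its MCQ is the one in (1) with $G_0=\Gamma_0=G$ and $\Gamma=G\ltimes M$, through $\ve(y,g)=y^{-1}gy$. The map $(x,g)\mapsto gx$ identifies the $X$-sets $\widehat Q$ and $\Gamma$.
\end{example}

\section{The chain complex}\label{sec:homology}

We recall the complex of \cite{CIST}. A \textit{bracket} is a sequence $\br{\bm a}=\br{a_1,\dots,a_m}$, $m\ge1$, in a single component $G_\lambda$. It has \textit{degree} $m$ and \textit{index} $\lambda$. For an $X$-set $Y$, the graded group $P_*(X)_Y$ is free on the \textit{words}
\[ \br y\br{\bm a_1}\cdots\br{\bm a_k}\qquad(y\in Y,\ k\ge0). \]
The boundary is given by $\partial\br y=0$, the Leibniz rule, and
\begin{align*}
\partial\br{a_1,\dots,a_m}={}&*a_1\br{a_2,\dots,a_m}+\sum_{i=1}^{m-1}(-1)^i\br{a_1,\dots,a_ia_{i+1},\dots,a_m}\\
&+(-1)^m\br{a_1,\dots,a_{m-1}}.
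\end{align*}
The symbol $*a_1$ acts on every entry to its left, and empty brackets are omitted.

For brackets of the same index, $\br{\br{\bm a}\br{\bm b}}$ denotes the signed sum of the shuffles of $\bm a$ and $\bm b$, where $a_i$ is replaced by $a_i*(b_1\cdots b_j)$ if exactly $j$ entries of $\bm b$ precede it. For example, $\br{\br a\br b}=\br{a,b}-\br{b,a*b}$. The complex $C_*(X)_Y$ is the quotient of $P_*(X)_Y$ by the relations
\[ \cdots\br{\bm a}\br{\bm b}\cdots=\cdots\br{\br{\bm a}\br{\bm b}}\cdots. \]
It is shown in \cite[Sections 7 and 8.1]{CIST} that these relations span a subcomplex and that the operation $\br{\br{\bm a}\br{\bm b}}$ is associative. The homology is denoted by $H_*(X)_Y$, and $Y$ is omitted when it is a singleton. Note that $C_n=P_n$ for $n\le1$.

A word is \textit{reduced} if adjacent brackets have different indices.

\begin{lemma}\label{lem:basis}
The reduced words form a basis of $C_*(X)_Y$.
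\end{lemma}

\begin{proof}
By associativity, the brackets of index $\lambda$ together with a unit form a basis of an augmented ring. As an abelian group, $C_*(X)_Y$ is the tensor product of $\Z Y$ with the free product of these rings. The assertion is the normal form for a free product.
\end{proof}

If $\Gamma$ is an augmentation, then $P_*(X)_\Gamma$ and $C_*(X)_\Gamma$ are differential graded rings under
\[ (\br\gamma w)(\br{\gamma'}w')=\br{\gamma\gamma'}w^{\gamma'}w', \]
where $w,w'$ are strings of brackets. Since $\partial(\br1\br a)=\br{\ve(a)}-\br1$, left multiplication by $\ve(a)$ is chain homotopic to the identity. In particular, for $\Gamma=\As(X)$ all left translations act trivially on homology.

We filter $C_*(X)_Y$ by the number of brackets in a reduced word, and denote the $k$th quotient complex by $\gr_k$. For $k\ge1$, it is the direct sum of the subcomplexes $\gr_k^\mu$ spanned by the words with last index $\mu$. We put $\gr_k^{\ne\mu}=\bigoplus_{\nu\ne\mu}\gr_k^\nu$ and $\gr_0^{\ne\mu}=\gr_0=\Z Y$. The group $G_\mu$ acts on $\gr_k^{\ne\mu}$ from the right by $*$.

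Let $E_\mu$ be the contractible simplicial group whose group of $n$-simplices is $G_\mu^{n+1}$, with faces deleting and degeneracies repeating a coordinate. Let $\overline B_\mu$ be its unnormalized chain complex modulo the part of degree zero. This is a free resolution of the augmentation ideal $I_\mu\subset\Z G_\mu$, placed in degree one. Its basis as a left $G_\mu$-module consists of the simplices
\[ \sigma(\bm a)=(e_\mu,a_1,a_1a_2,\dots,a_1\cdots a_m). \]
By the boundary formula, $w\br{\bm a}\mapsto w\otimes\sigma(\bm a)$ is an isomorphism of complexes
\begin{equation}\label{eq:gr}
\gr_{k+1}^\mu\cong\gr_k^{\ne\mu}\otimes_{G_\mu}\overline B_\mu .
\end{equation}

\section{A loop space model}\label{sec:loop}

In this section, we replace the chain complex by a simplicial group and find its classifying space. Fix an augmentation $\Gamma$ of $X$, regarded as a constant simplicial group. Simplicial sets are identified with their realizations.

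\begin{definition}
The simplicial group $\cG=\cG(X,\Gamma)$ is the quotient of $\Gamma\ltimes\bigl(\mathop{\ast}_{\lambda\in\Lambda}E_\lambda\bigr)$ by the relations $(a,\dots,a)=\ve(a)$, $a\in X$. We denote by $\cS_\lambda$ the subgroup generated by $\Gamma_\lambda$ and the image of $E_\lambda$. The space $T=T(X,\Gamma)$ is the homotopy pushout of
\[ B\Gamma\longleftarrow\coprod_{\lambda\in\Lambda_0}B\Gamma_\lambda\longrightarrow\coprod_{\lambda\in\Lambda_0}B\cS_\lambda . \]
\end{definition}

Let $U_{\lambda,n}\cong G_\lambda^n$ be the group of $n$-simplices of $E_\lambda$ with first coordinate $e_\lambda$.

\begin{lemma}\label{lem:amalgam}
We have $\cG_n=\Gamma\ltimes\bigl(\mathop{\ast}_{\lambda\in\Lambda}U_{\lambda,n}\bigr)$ and $(\cS_\lambda)_n=\Gamma_\lambda\ltimes U_{\lambda,n}$. The group $\cG_n$ is obtained by amalgamating each $(\cS_\lambda)_n$, $\lambda\in\Lambda_0$, to $\Gamma$ along $\Gamma_\lambda$. Furthermore, $B\cG\simeq T$.
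\end{lemma}

\begin{proof}
We have $(E_\lambda)_n=G_\lambda\ltimes U_{\lambda,n}$, where $G_\lambda$ is the diagonal subgroup. Since $a*b=b^{-1}ab$, an element $b\in G_\lambda$ acts on $U_{\lambda,n}$ as $\ve(b)$ does. Hence $bu\mapsto\ve(b)u$ defines a $\Gamma$-equivariant family of homomorphisms $(E_\lambda)_n\to\Gamma\ltimes(\mathop{\ast}U_{\lambda,n})$. This gives an inverse to the natural map $\Gamma\ltimes(\mathop{\ast}U_{\lambda,n})\to\cG_n$, and proves the first assertion.

A homomorphism from $\cG_n$ consists of a homomorphism from $\Gamma$ and a $\Gamma$-equivariant family of homomorphisms from the $U_{\lambda,n}$. Such a family amounts to a $\Gamma_\lambda$-equivariant homomorphism from $U_{\lambda,n}$ for each $\lambda\in\Lambda_0$. This is the universal property of the amalgam.

The classifying space of an amalgam along injections is the homotopy pushout of the classifying spaces \cite[II.7]{Brown}. We apply this for each $n$. Realization preserves degreewise equivalences and homotopy pushouts, so $B\cG\simeq T$.
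\end{proof}

Thus $B\cS_\lambda$ is the classifying space of the crossed module $G_\lambda\to\Gamma_\lambda$. If $\ve$ is injective on $G_\lambda$, then the projection $\cS_\lambda\to\Gamma_\lambda/G_\lambda$ has contractible kernel $E_\lambda$, so that $B\cS_\lambda\simeq B(\Gamma_\lambda/G_\lambda)$. In Example~\ref{ex:basic}\,(3), for instance,
\begin{equation}\label{eq:cone}
T\simeq B(G\ltimes M)/BG .
\end{equation}

\begin{theorem}\label{thm:main}
Let $X$ be an MCQ with augmentation $\Gamma$. For every right $\Gamma$-set $Y$, there is an isomorphism
\[ H_*(X)_Y\cong H_*(Y\times_\Gamma\cG), \]
natural in $Y$. For $Y=K\backslash\Gamma$, the space $Y\times_\Gamma\cG=K\backslash\cG$ is the homotopy fiber of $BK\to T$. In particular, $H_*(X)_\Gamma\cong H_*(\Omega T)$, and the product of $C_*(X)_\Gamma$ induces the Pontryagin product of $\cG$.
\end{theorem}

\begin{proof}
Put $Z=Y\times_\Gamma\cG$, and let $\cN_*$ denote normalized chains. The Eilenberg--Zilber shuffle map \cite{May} makes $\cN_*(\cG)$ a differential graded ring and $\cN_*(Z)$ a right module over it.

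\medskip\noindent
(1) \textit{The chain map.} Let $[\bm a]\in\cN_*(\cG)$ be the image of $\sigma(\bm a)$, and define
\[ \Psi(\br y\br{\bm a_1}\cdots\br{\bm a_k})=y\,[\bm a_1]\cdots[\bm a_k]\in\cN_*(Z). \]
We have $[\bm a]\gamma=\gamma[\bm a^\gamma]$, and the $0$th face of $[\bm a]$ is $\ve(a_1)[a_2,\dots,a_m]$. The other faces give the remaining terms of $\partial\br{\bm a}$. Hence $\Psi$ is a chain map on $P_*(X)_Y$.

Let $\bm a,\bm b$ have the same index, and put $u_i=a_1\cdots a_i$ and $v_j=b_1\cdots b_j$. The product $[\bm a][\bm b]$ is the signed sum, over monotone lattice paths, of the simplices with vertices $u_iv_j$ along the path. The quotients of consecutive vertices are
\[ (u_{i-1}v_j)^{-1}u_iv_j=a_i*(b_1\cdots b_j),\qquad(u_iv_{j-1})^{-1}u_iv_j=b_j . \]
Therefore $[\bm a][\bm b]$ is the image of $\br{\br{\bm a}\br{\bm b}}$, and $\Psi$ is defined on $C_*(X)_Y$. It is natural in $Y$, and multiplicative for $Y=\Gamma$.

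\medskip\noindent
(2) \textit{A filtration of $Z$.} By Lemma~\ref{lem:amalgam}, an $n$-simplex of $Z$ is uniquely of the form $y\,u_1\cdots u_k$, where $u_1\cdots u_k$ is a reduced word in $\mathop{\ast}U_{\lambda,n}$. A simplicial operator takes a letter of index $\lambda$ to a product $\gamma u'$, where $\gamma\in\Gamma$ and $u'$ is trivial or a letter of index $\lambda$. Moving the factors $\gamma$ to the left replaces each earlier letter by a single letter. So the length does not increase, and if it is unchanged, so is the last index.

Let $Z_k$ be the simplicial subset of words of length at most $k$. For $k\ge1$, the quotient $Z_k/Z_{k-1}$ is a wedge of pointed simplicial sets $V_k^\mu$, according to the last index. Put $V_k^{\ne\mu}=\bigvee_{\nu\ne\mu}V_k^\nu$ and $V_0^{\ne\mu}=Y_+$. Let $\widehat E_\mu$ be $E_\mu$ with its diagonal subgroup collapsed to a base point. Right multiplication gives a simplicial map
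\[ V_k^{\ne\mu}\wedge_{G_\mu}\widehat E_\mu\longrightarrow V_{k+1}^\mu . \]
The $G_\mu$-orbits of $n$-simplices of $\widehat E_\mu$ other than the base point are free, and are represented by $U_{\mu,n}\setminus\{1\}$. By uniqueness of reduced words, this map is an isomorphism.

\medskip\noindent
(3) \textit{Comparison.} The map $\Psi$ respects the filtrations and is the identity on $\Z Y$. We show by induction on $k$ that it induces quasi-isomorphisms $\gr_k^\mu\to\widetilde\cN_*(V_k^\mu)$. By \eqref{eq:gr} and (2), the map for $k+1$ is the composite
\[ \gr_k^{\ne\mu}\otimes_{G_\mu}\overline B_\mu\longrightarrow\widetilde\cN_*(V_k^{\ne\mu})\otimes_{G_\mu}\widetilde\cN_*(\widehat E_\mu)\longrightarrow\widetilde\cN_*(V_k^{\ne\mu}\wedge_{G_\mu}\widehat E_\mu). \]
The first arrow is a quasi-isomorphism by the inductive hypothesis, because $\overline B_\mu\to\widetilde\cN_*(\widehat E_\mu)$ is a quasi-isomorphism of free resolutions of $I_\mu$. The second is obtained by taking $G_\mu$-coinvariants of the Eilenberg--Zilber map. That map is a quasi-isomorphism of non-negative complexes of free $G_\mu$-modules, so the second arrow is a quasi-isomorphism too. Both filtrations are exhaustive and bounded below. Hence $\Psi$ is a quasi-isomorphism.

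\medskip
Finally, a subgroup $K$ of a simplicial group $\cG$ gives a fiber sequence $K\backslash\cG\to BK\to B\cG$, and $B\cG\simeq T$ by Lemma~\ref{lem:amalgam}.
\end{proof}

We put $BX=\Gamma\backslash\cG$, and
\[ \Pi(X)=H_2(X)_{\As(X)} . \]
We will see in Section~\ref{sec:inv} that $\Pi(X)$ carries the universal cocycle invariant.

\begin{corollary}\label{cor:pi}
The space $BX$ does not depend on $\Gamma$, and its universal cover is $\cG(X,\As(X))$. For every augmentation $\Gamma$, we have $\Pi(X)\cong\pi_2(BX)\cong\pi_3(T)$. The map $\As(X)\to\Gamma$ is an isomorphism if and only if $T$ is $2$-connected.
\end{corollary}

\begin{proof}
Put $\Gamma'=\As(X)$ and $\cG'=\cG(X,\Gamma')$. In degrees at most two, $P_*(X)_{\Gamma'}$ is the cellular complex of the Cayley complex of the defining presentation of $\Gamma'$, which is simply connected. Hence $H_0(X)_{\Gamma'}=\Z$ and $H_1(X)_{\Gamma'}=0$. By Theorem~\ref{thm:main}, $\cG'$ is connected and has trivial first homology. Being a group, it is simply connected.

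Lemma~\ref{lem:amalgam} shows that $\cG=\Gamma\times_{\Gamma'}\cG'$. So $\Gamma\backslash\cG=\Gamma'\backslash\cG'$, and $\cG\simeq\Omega T$ is connected and simply connected exactly when $\Gamma'\to\Gamma$ is bijective. The isomorphisms follow from the Hurewicz theorem for $\cG'$ and the fiber sequence $BX\to B\Gamma\to T$.
\end{proof}

\section{Computations of the homology}\label{sec:alg}

We first treat low degrees for arbitrary MCQs, and then all degrees for $G$-families. Since the homology is a direct sum over the orbits of $Y$, it suffices to consider transitive $X$-sets.

\begin{theorem}\label{thm:H2}
Let $\Gamma=\As(X)$ and $Y=K\backslash\Gamma$. Then
\[ H_2(X)_Y\cong H_3(T,BK),\qquad\Pi(X)\cong H_3(T),\qquad H_3(X)_\Gamma\cong H_4(T), \]
and there is an exact sequence
\[ H_3(K)\to\Pi(X)\to H_2(X)_Y\to H_2(K)\to0, \]
whose second map is induced by the projection $\Gamma\to Y$. In particular,
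\[ H_2(X)\cong\bigoplus_{\lambda\in\Lambda_0}H_3(B\cS_\lambda,B\Gamma_\lambda). \]
\end{theorem}

\begin{proof}
The fiber $F=K\backslash\cG$ of $BK\to T$ is connected, and $T$ is $2$-connected. The relative Serre spectral sequence
\[ E^2_{i,j}=H_i(T;\widetilde H_{j-1}(F))\Longrightarrow H_{i+j}(T,BK) \]
vanishes for $j\le1$ and for $i=1,2$. Hence $H_3(T,BK)\cong H_2(F)$, naturally in $K$. If $K$ is trivial, then $F$ is simply connected, the row $j=2$ vanishes as well, and $H_4(T)\cong H_3(F)$. The exact sequence is that of the pair $(T,BK)$. The last formula is the case $K=\Gamma$, by excision.
\end{proof}

When $\ve$ is injective on $G_\lambda$, the last summand is the Schur multiplier of the pair $(\Gamma_\lambda,G_\lambda)$ in the sense of \cite{Ellis}.

\begin{theorem}\label{thm:Kunneth}
Let $X=Q\times G$ be the MCQ of a $G$-family. For $n\ge1$,
\[ H_n(X)\cong\bigoplus_{i=1}^nH_i\bigl(G;H_{n-i}(X)_{\widehat Q}\bigr), \]
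where $G$ acts trivially on the coefficients. The inclusions of components, one from each $\As(X)$-orbit in $Q$, give a split injection $\bigoplus_{x\in\Lambda_0}H_n(G)\to H_n(X)$.
\end{theorem}

\begin{proof}
Let $\Gamma=\As(X)$, and let $E$ be the simplicial group with $E_n=G^{n+1}$. The homomorphism $\pi:\Gamma\to G$, $\pi(\ve(x,g))=g$, extends to a homomorphism $\pi:\cG\to E$ that maps each $E_x$ isomorphically onto $E$. The group $L_x=\Gamma_x\cap\ker\pi$ acts trivially on $\{x\}\times G$. Hence $\Gamma_x=L_x\times G$ and $\cS_x=L_x\times E$.

Put $J_x=\cS_x\backslash\cG$. The map
\[ \Gamma_x\backslash\cG\to(G\backslash E)\times J_x=BG\times J_x,\qquad\Gamma_xw\mapsto(G\pi(w),\cS_xw), \]
is an isomorphism, since $\pi$ maps the set of $\Gamma_x$-cosets in $\cS_xw$ bijectively onto $G\backslash E$.

By Lemma~\ref{lem:amalgam}, the cosets of $\Gamma$ and of the $(\cS_x)_n$ in $\cG_n$ are the vertices of a tree, whose edges are the cosets of the $\Gamma_x$ \cite{Serre}. The augmented chain complexes of these trees form an exact sequence of simplicial abelian groups
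\[ 0\to\bigoplus_{x\in\Lambda_0}\Z[BG\times J_x]\to\Z[BX]\oplus\bigoplus_{x\in\Lambda_0}\Z[J_x]\to\Z\to0 . \]
Thus the first map is an isomorphism on $H_n$ for $n\ge1$. It restricts to an isomorphism
\[ \bigoplus_{x\in\Lambda_0}\ker\bigl(H_n(BG\times J_x)\to H_n(J_x)\bigr)\cong H_n(X). \]
By the K\"unneth theorem, the kernel is $\bigoplus_{i\ge1}H_i(G;H_{n-i}(J_x))$. Its direct summand $H_n(BG\times\{\cS_x\})$ is mapped to $H_n(X)$ by the inclusion of the component $\{x\}\times G$.

It remains to identify $H_*(J_x)$. The map $L_x\backslash\cG\to J_x$ is the quotient by a free action of the contractible group $E$, so it is an equivalence. The elements $(x,e)$, $x\in\Lambda_0$, represent the orbits of $\widehat Q$ and have stabilizers $L_x$. By Theorem~\ref{thm:main}, $\bigoplus_xH_*(J_x)\cong H_*(X)_{\widehat Q}$.
\end{proof}

For $G=\Z$ and $n=2$, the formula reads $H_2(X)\cong\bigoplus_xL_x^{\rm ab}$, which is Eisermann's formula \cite{Eis14}. For a one-point family, it gives the homology of $G$.

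\begin{example}
In Example~\ref{ex:basic}\,(3), Theorems~\ref{thm:main} and \ref{thm:Kunneth} give
\[ H_n(X)\cong\bigoplus_{i=1}^nH_i\Bigl(G;H_{n-i}\bigl(\Omega(B(G\ltimes M)/BG)\bigr)\Bigr)\qquad(n\ge1). \]
Suppose that $G$ and $M$ are finite of coprime orders and $M=[M,G]$. Then the space \eqref{eq:cone} is simply connected, and its reduced homology groups are finite of order prime to $|G|$. By Serre's theory, the same holds for the reduced homology of its loop space. Therefore $H_n(X)\cong H_n(G)$ for all $n$.
\end{example}

\begin{example}
Let $H$ be a handlebody-knot of genus $g$ whose exterior $N$ has incompressible boundary. In Example~\ref{ex:basic}\,(1), take $\Gamma=\pi_1N$, $\Gamma_0=\pi_1\partial N$ and $G_0=\ker(\pi_1\partial N\to\pi_1H)$. Since $N$, $\partial N$ and $H$ are aspherical, $T\simeq N\cup H=S^3$. The inclusion $N\to S^3$ is null-homotopic, so $BX\simeq N\times\Omega S^3$. Thus $H_n(X)\cong\Z$ for even $n$, and $H_n(X)\cong\Z^g$ for odd $n$. This extends Eisermann's computation of the second homology of knot quandles \cite{Eis03}.
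\end{example}

\section{Comparison with the IIJO theory}\label{sec:IIJO}

We use the IIJO complex as extended to all MCQs in \cite[Section 9]{CIST}. The group $C_n^\IIJO(X)_Y$ is generated by the words $\br y\br{a_1}\cdots\br{a_n}$, modulo the non-reduced words and the elements
\[ \br y\br{a_1}\cdots\partial\br{b,b'}\cdots\br{a_n}. \]
Taking $b=b'=e_\lambda$, we see that a word with a bracket $\br{e_\lambda}$ vanishes. Deleting every word that has a bracket of degree at least two defines a chain map
\[ \pr:C_*(X)_Y\to C_*^\IIJO(X)_Y . \]
Indeed, a defining relation of $C_*(X)_Y$ is sent to zero or to a non-reduced word, and the boundary of a deleted word is sent to zero or to an element of the displayed form.

\begin{lemma}\label{lem:ss}
There is a first quadrant spectral sequence
\[ E^1_{k,j}=H_{k+j}(\gr_k)\Longrightarrow H_{k+j}(X)_Y \]
whose bottom row is $C_*^\IIJO(X)_Y$ and whose edge map is induced by $\pr$. The sequence
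\begin{equation}\label{eq:edge}
\bigoplus_{\lambda\in\Lambda}H_2(G_\lambda;\Z Y)\to H_2(X)_Y\to H_2^\IIJO(X)_Y\to0
\end{equation}
is exact. If all components are perfect, then $C_n^\IIJO(X)=0$ for $n\ge1$.
\end{lemma}

\begin{proof}
This is the spectral sequence of the filtration in Section~\ref{sec:homology}. The complex $\gr_k$ starts in degree $k$, where it is spanned by the reduced words with $k$ brackets of degree one. The boundaries from degree $k+1$ are, up to sign, the displayed IIJO relations among reduced words. The remaining displayed relations are sums of non-reduced words. Hence $H_k(\gr_k)=C_k^\IIJO(X)_Y$, and $d^1$ is the IIJO boundary.

We have $E^1_{0,j}=0$ for $j>0$, and $E^1_{1,1}=\bigoplus_\lambda H_2(G_\lambda;\Z Y)$ by \eqref{eq:gr}. This gives \eqref{eq:edge}. By \eqref{eq:gr} we also have
\begin{equation}\label{eq:tensor}
H_{k+1}(\gr_{k+1}^\mu)\cong H_k(\gr_k^{\ne\mu})\otimes_{G_\mu}I_\mu .
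\end{equation}
For trivial $Y$ and $k=0$ this is $G_\mu^{\rm ab}$, and the last assertion follows by induction.
\end{proof}

\begin{theorem}\label{thm:compare}
Let $X$ be an MCQ and $Y$ an $X$-set.
\begin{itemize}
\item[\rm(1)] If $\As(X)$ acts freely on $Y$, or if every component acts freely on $Y$, then $\pr$ induces an isomorphism $H_2(X)_Y\cong H_2^\IIJO(X)_Y$.
\item[\rm(2)] If every component is a free group, or if every $G_\mu$ acts freely on both $Y$ and $\Lambda\setminus\{\mu\}$, then $\pr$ induces isomorphisms in all degrees.
\end{itemize}
\end{theorem}

\begin{proof}
(1) If the components act freely, then the first group in \eqref{eq:edge} is zero. In the other case we may assume that $Y=\Gamma=\As(X)$. The stabilizer in $G_\lambda$ of any point of $Y$ is $N_\lambda=\ker(\ve|G_\lambda)$. This subgroup acts trivially on $X$, and so is central in $G_\lambda$. By Shapiro's lemma, $H_2(G_\lambda;\Z Y)$ is a sum of copies of $H_2(N_\lambda)=\bigwedge^2N_\lambda$. Its image in $H_2(X)_Y$ is thus generated by the cycles
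\[ \br\gamma\br{a,b}-\br\gamma\br{b,a}=\br\gamma\br a\br b\qquad(a,b\in N_\lambda). \]
The chain $\br\gamma\br a$ is a cycle, and $H_1(X)_\Gamma=0$ by Corollary~\ref{cor:pi}. Write $\br\gamma\br a=\partial w$. Since $b$ acts trivially,
\[ \partial(w\br b)=(\partial w)\br b+w*b-w=\br\gamma\br a\br b . \]
Hence the first map in \eqref{eq:edge} is zero.

(2) We show by induction that the homology of $\gr_k$ lies in degree $k$. If this holds for $k$, then by \eqref{eq:gr},
\[ H_{k+1+j}(\gr_{k+1}^\mu)\cong\operatorname{Tor}^{G_\mu}_j\bigl(H_k(\gr_k^{\ne\mu}),I_\mu\bigr). \]
If $G_\mu$ is free, then $I_\mu$ is a free module. Under the other hypothesis, $H_k(\gr_k^{\ne\mu})$ is induced from the trivial subgroup, while $I_\mu$ is free over $\Z$. In either case the group vanishes for $j>0$. So the spectral sequence is concentrated in its bottom row.
\end{proof}

For the $\Z$-family of a quandle, $I_\mu$ is free of rank one, and the IIJO complex is the usual quandle complex. Thus (2) shows that Theorem~\ref{thm:main} includes ordinary quandle homology. If $G$ acts on a module $M$ freely away from zero, then (2) applies to $Y=\widehat Q$, and Theorem~\ref{thm:Kunneth} expresses the MCQ homology by the group homology of $G$ with coefficients in the IIJO homology.

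We next show that (1) does not extend to degree three. Let $\cP$ be the prismatic space of $X$. It has one product of simplices for each word in $P_*(X)$, glued according to the boundary formula. (The construction in \cite{CLY} multiplies entries only inside a bracket, and so applies to MCQs.) Its fundamental group is $\As(X)$, and its universal cover has cellular complex $P_*(X)_{\As(X)}$.

\begin{theorem}\label{thm:three}
Let $G=\SL(2,\Z_5)$, and let $X=G\sqcup G$ be the MCQ of the two-point $G$-family with $x*^gy=x$. Then
\[ H_3(X)_{\As(X)}\cong\Z_{120},\qquad H_n^\IIJO(X)_{\As(X)}=0\quad(n\ge1). \]
Moreover, some map $S^3\to\cP$ represents a class of order $120$ in $H_3(X)$.
\end{theorem}

\begin{proof}
Recall that $S^3/G$ is the Poincar\'e homology sphere, that $H_1(G)=H_2(G)=0$, and that the class of $S^3/G$ generates $H_3(G)\cong\Z_{120}$. For the augmentation $\Gamma=G$, the space $T$ is $BG$ with two cones attached, that is, the suspension of $BG$. It is $2$-connected, so $\As(X)=G$. Theorem~\ref{thm:H2} gives $H_3(X)_G\cong H_4(T)\cong\Z_{120}$.

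Let $I\subset\Z G$ be the augmentation ideal. The product $I\otimes_GI\to I$ has kernel $H_2(G)$ and cokernel $H_1(G)$, so it is an isomorphism. By \eqref{eq:tensor}, $C_n^\IIJO(X)_G\cong I\oplus I$ for $n\ge1$. Here a reduced word $\br\gamma\br{a_1}\cdots\br{a_n}$ corresponds to $\gamma(a_1-1)\cdots(a_n-1)$, in the summand given by its last index. Deleting an inner bracket produces a non-reduced word. Hence
\[ \partial_1(s,t)=s+t,\qquad\partial_n(s,t)=\bigl(s-(-1)^nt,\ t-(-1)^ns\bigr)\quad(n\ge2). \]
This complex is exact in positive degrees.

The words with at most one bracket span two copies of $BG$ in $\cP$. They give two maps $f_1,f_2:S^3/G\to\cP$ that agree on fundamental groups. The obstruction to a homotopy over the $2$-skeleton lies in $H^2(S^3/G;\pi_2\cP)$. The action on $\pi_2\cP=H_2(P_*(X)_G)$ is by left translations, and is trivial by Section~\ref{sec:homology}. So the obstruction group is zero. Using a cell structure with one $3$-cell, we find that $f_1$ and $f_2$ differ by a map $S^3\to\cP$, which represents $(f_1)_*[S^3/G]-(f_2)_*[S^3/G]$. This class has order $120$ by the split injection in Theorem~\ref{thm:Kunneth}.
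\end{proof}

\begin{remark}
Degree three is the degree of knotted foams. Colored foam diagrams are dual to the prisms of $\cP$ \cite{CLY}, and transversality turns a map $S^3\to\cP$ into such a diagram, as for rack spaces \cite{FRS}. Theorem~\ref{thm:three} therefore gives a colored foam diagram with a non-zero MCQ class. In contrast, the IIJO class of every foam diagram colored by this $X$ vanishes for every $Y$, because the region colors can be lifted to $\As(X)$.
\end{remark}

\section{Cocycle invariants of handlebody-links}\label{sec:inv}

We recall the invariants of \cite[Section 5]{CIST}. A diagram $D$ of an $S^1$-oriented handlebody-link is a diagram of an oriented spatial trivalent graph without sources or sinks. An $X_Y$-coloring $C$ assigns elements of $X$ to arcs and elements of $Y$ to regions. The rules are that $a$ becomes $a*b$ under an arc colored $b$, that $a$ and $b$ merge to $ab$ at a vertex, and that $y$ becomes $y*a$ across an arc colored $a$. The cycle $W(D;C)\in C_2(X)_Y$ is the sum of $\pm\br y\br a\br b$ over the crossings and $\pm\br y\br{a,b}$ over the vertices. For a $2$-cocycle $\theta$, the multiset $\Phi_\theta$ of the values $\theta(W(D;C))$ is an invariant. The IIJO invariants are obtained in the same way from $\pr\,W(D;C)$.

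A coloring of the arcs and a color for the unbounded region determine all region colors. Let $\omega(D;C)\in\Pi(X)$ be the class obtained for $Y=\As(X)$ when the unbounded region has color $1$. For any $Y$ and any color $y$ of the unbounded region, $[W(D;C)]$ is the image of $\omega(D;C)$ under the map induced by $\gamma\mapsto y\gamma$. Thus $\omega$ determines all cocycle invariants. The first part of the next theorem adapts a familiar argument for quandles \cite{FRS,CKS}.

\begin{theorem}\label{thm:realize}
Every element of $\Pi(X)$ is $\omega(D;C)$ for some colored handlebody-link. If $X$ is finite and $\As(X)$ is transitive on $\Lambda$, then a handlebody-knot can be used. For $Y=K\backslash\As(X)$, the classes represented by colored diagrams form exactly the kernel of $H_2(X)_Y\to H_2(K)$.
\end{theorem}

\begin{proof}
Since $P_1=C_1$, an element of $\Pi(X)$ is represented by a cellular cycle in the Cayley complex of $\As(X)$. By the Hurewicz theorem, this cycle is represented by a map from $S^2$. Draw the dual crossing in each square $\br\gamma\br a\br b$, with the arc $b$ on top, and the dual trivalent vertex in each triangle $\br\gamma\br{a,b}$. After making the map transverse, the preimage of this graph is a colored diagram whose cycle is the given one. (If it is empty, we add a circle.) A left translation makes the color of the unbounded region $1$ without changing the class. This proves the first assertion. The last one follows from it and Theorem~\ref{thm:H2}.

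Now let $X$ be finite and transitive. For each $b\in X$, add a small separate circle colored $b$. Suppose that two different components of the resulting link have arcs colored in $G_\lambda$ and $G_\mu$. Choose $b_1,\dots,b_r$ such that $*b_1,\dots,*b_r$, applied in this order, take $G_\lambda$ to $G_\mu$. Join the two arcs by a new edge that passes under the circles colored $b_1,\dots,b_r$ in turn, and passes over the old diagram at all other crossings. This edge can be colored by identity elements, leaving the old colors unchanged. Every new crossing involves an identity element, so $\pr\,W(D;C)$ is unchanged. By Theorem~\ref{thm:compare}\,(1), so is $\omega(D;C)$. Repeating this operation makes the graph connected.
\end{proof}

\begin{theorem}\label{thm:collapse}
Let $\theta$ be a $2$-cocycle of $C_*(X)_Y$ with values in an abelian group $A$, and put $Y'=Y\times\As(X)$. There is an IIJO $2$-cocycle $\theta'$ for $Y'$, with values in a group containing $A$, such that
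\[ \theta'(\pr\,W(D;C'))=\theta(W(D;C)) \]
for every diagram $D$, every $X_Y$-coloring $C$, and every lift of $C$ to an $X_{Y'}$-coloring $C'$. If $X$ and $Y$ are finite, then $Y'$ is finite, and $\Phi_{\theta'}$ is $\Phi_\theta$ with all multiplicities multiplied by $|\As(X)|$. For a $G$-family, $\As(X)$ can be replaced by $G$ throughout.
\end{theorem}

\begin{proof}
The diagonal action on $Y'$ is free. By Theorem~\ref{thm:compare}\,(1), we have a homomorphism
\[ H_2^\IIJO(X)_{Y'}\cong H_2(X)_{Y'}\to H_2(X)_Y\xrightarrow{\ \theta\ }A . \]
Embed $A$ in a divisible group, and extend this homomorphism from the IIJO $2$-cycles to all IIJO $2$-chains. The extension $\theta'$ vanishes on boundaries and has the required values. A lift of $C$ is determined by an arbitrary choice of the second coordinate in the unbounded region, which gives the multiplicities. For a $G$-family, let $(x,g)$ act on $G$ by right multiplication by $g$. Then every component acts freely on $Y\times G$, and the same proof applies.
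\end{proof}

The cocycles for unoriented handlebody-links in \cite[Section 6]{CIST} are defined on a quotient of $C_*(X)_Y$, so Theorem~\ref{thm:collapse} covers them as well.

\section{Finding $2$-cocycles}\label{sec:cocycles}

The search in \cite[Section 10]{CIST} was made for $G$-families with trivial $Y$. In that setting the answer is as follows.

\begin{proposition}\label{prop:trivialY}
For the MCQ $X$ of a $G$-family $Q$, we have
\[ H_2(X)\cong H_2^\IIJO(X)\oplus\bigoplus_{x\in\Lambda_0}H_2(G), \]
where $\Lambda_0$ represents the $\As(X)$-orbits in $Q$. If $G$ is perfect and there is one orbit, then every colored diagram represents zero in $H_2(X)$.
\end{proposition}

\begin{proof}
For a $2$-cycle $z$, we have $\partial(z\br b)=z*b-z$. So the image of $H_2(\{x\}\times G)$ in $H_2(X)$ depends only on the orbit of $x$. The decomposition follows from \eqref{eq:edge} and the split injection in Theorem~\ref{thm:Kunneth}.

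Under the additional hypotheses, $H_2^\IIJO(X)=0$ by Lemma~\ref{lem:ss}. Hence the projection of $X$ onto the one-component MCQ $G$ induces an isomorphism on $H_2$. Diagrams colored by $G$ represent zero, because $T(G,G)$ is contractible and thus $\Pi(G)=0$.
\end{proof}

Outside $G$-families, there are cocycles of the kind that was sought.

\begin{example}
In Example~\ref{ex:basic}\,(1), let $\Gamma=\SL(2,\mathbb F_{16})$ and $G_0=\Gamma_0=\SL(2,\mathbb F_4)\cong A_5$. The group $\Gamma$ is simple with $H_2(\Gamma)=0$, while $G_0$ is perfect with $H_2(G_0)=\Z_2$ \cite{Karpilovsky}. Hence $T=B\Gamma/BG_0$ is $2$-connected, and $\As(X)=\Gamma$. Theorem~\ref{thm:H2} gives $H_2(X)\cong H_2(G_0)=\Z_2$. Since $C_*(X)$ is free, some $\Z_2$-valued cocycle $\theta$ detects the non-zero class. This class is represented by a colored handlebody-knot, by Theorem~\ref{thm:realize} and $H_2(\Gamma)=0$. On the other hand, $C_2^\IIJO(X)=0$ by Lemma~\ref{lem:ss}. Thus $\theta$ gives a non-trivial invariant of handlebody-knots and is not induced from the IIJO complex with trivial $Y$.
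\end{example}

We now turn to the last example of \cite{CIST}. Let $R$ be a commutative ring, $G$ a subgroup of $\SL(2,R)$, $M=R^2$ and $X=M\times G$. We take $Y=M$. An element $a=(x,g)$ acts by the affine map $S_a(m)=m*a=(m-x)g+x$, and we write $\bar a=x$. For $u,v,w,m\in M$ and $b\in X$, put
\[ [u,v]=\det\begin{pmatrix}u\\v\end{pmatrix},\qquad\Delta(u,v,w)=[v-u,w-u],\qquad\ell_b(m)=[\bar b,m*b-m]. \]
Define $\Theta(\br y\br{a,b})=0$ and
\begin{align*}
\Theta(\br y\br a\br b)={}&\Delta(y,\bar a,\bar b)\bigl(\ell_b(y)+\ell_b(\bar a)\bigr)\\
&-\Delta(y*a,\bar a,\bar b)\bigl(\ell_b(y*a)+\ell_b(\bar a)\bigr).
\end{align*}
Up to a constant, this is the integral of the affine function $\ell_b$ over the quadrilateral with vertices $y,\bar a,y*a,\bar b$. The cochain $\ell$ is of the type constructed from invariant bilinear forms by Nosaka \cite{Nos13}, and the map $\kappa$ below is a low-degree case of the chain map of Inoue and Kabaya \cite{IK}.

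\begin{proposition}\label{prop:Theta}
The map $\Theta$ is a $2$-cocycle of $C_*(X)_M$.
\end{proposition}

\begin{proof}
Let $\cK_*$ be the complex with $\cK_n=\Z[M^{n+1}]$ and the simplicial boundary. It is exact in positive degrees. For an affine function $\ell:M\to R$, put
\[ J_\ell(u,v,w)=\Delta(u,v,w)\bigl(\ell(u)+\ell(v)+\ell(w)\bigr). \]
Given four points $m_0,\dots,m_3$, let $\Delta_i$ be the value of $\Delta$ on the three points other than $m_i$. Expanding determinants with a repeated column gives $\sum(-1)^i\Delta_i=0$ and $\sum(-1)^i\Delta_im_i=0$. Therefore $J_\ell$ vanishes on boundaries. For a $1$-cycle $z$ of $\cK_*$, we may thus define $\int_z\ell$ as the value of $J_\ell$ on any $2$-chain with boundary $z$. It is additive in $z$ and in $\ell$. Since $S_b$ preserves $\Delta$, we have $\int_{z*b}\ell=\int_z\ell\circ S_b$.

For $e=\br y\br a$ and $x\in M$, put
\begin{align*}
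\kappa(e)&=(y,\bar a)-(y*a,\bar a),\\
q(e,x)&=\partial\bigl((y,\bar a,x)-(y*a,\bar a,x)\bigr)=\kappa(e)+(y*a,x)-(y,x),
\end{align*}
and extend linearly in $e$. Then $q(e,x)=\kappa(e)$ whenever $e$ is a cycle. Since $\ell_b(\bar b)=0$, we have
\begin{equation}\label{eq:Theta}
\Theta(e\br b)=\int_{q(e,\bar b)}\ell_b .
\end{equation}
For $t=\br y\br{a,a'}$ and $s=\br y\br a\br b$, the boundary formula gives
\begin{equation}\label{eq:kappa}
\kappa(\partial t)=0,\qquad\kappa(\partial s)=q-q*b,\qquad\text{where }q=q(\br y\br a,\bar b).
\end{equation}

Let $\alpha(u,v)=[u,v]$, so that $\delta\alpha=\Delta$ and $\ell_b(m)=\alpha(\kappa(\br m\br b))$. Since $q$ is a boundary and $\Delta$ is invariant, $\alpha(q)=\alpha(q*b)$. By \eqref{eq:kappa}, $\alpha\circ\kappa$ is a $1$-cocycle. Explicitly,
\begin{equation}\label{eq:ell}
\ell_{bb'}=\ell_b+\ell_{b'}\circ S_b,\qquad\ell_b+\ell_c\circ S_b=\ell_c+\ell_{b*c}\circ S_c .
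\end{equation}

If $\bar a=\bar b$, then $\Theta(\br y\br a\br b)=0$. Hence $\Theta$ is defined on $C_2(X)_M$. It vanishes on $\partial(\br y\br{a,b,c})$ by definition. For the other three types of words of degree three, with $e=\br y\br a$, equations \eqref{eq:Theta}--\eqref{eq:ell} give
\begin{align*}
\Theta(\partial(t\br b))&=\int_{\kappa(\partial t)}\ell_b=0,\\
\Theta(\partial(e\br{b,b'}))&=-\int_q(\ell_{b'}\circ S_b-\ell_{bb'}+\ell_b)=0,\\
\Theta(\partial(s\br c))&=\int_{q-q*b}\ell_c+\int_{q*c}\ell_{b*c}-\int_q\ell_b\\
&=\int_q(\ell_c-\ell_c\circ S_b+\ell_{b*c}\circ S_c-\ell_b)=0.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:SL2}
Let $p\ge5$ be a prime, and let $X=\Z_p^2\times\SL(2,\Z_p)$. Then $\Theta$ induces an isomorphism $\Pi(X)\cong\Z_p$, and takes every value in $\Z_p$ on colored handlebody-knots. For any $X$-set $Y$, any $2$-cocycle $\theta$ with values in $A$, and any color of the unbounded region, the value of $\theta$ on a colored diagram is obtained from that of $\Theta$ by a fixed homomorphism $\Z_p\to A$. For trivial $Y$, this homomorphism is zero.
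\end{theorem}

\begin{proof}
Put $G=\SL(2,\Z_p)$, $M=\Z_p^2$ and $\Gamma=G\ltimes M$. The products of two elements $\ve(x,-1)$ give all translations. Hence $\ve(X)$ generates $\Gamma$, the action on $\Lambda=M$ is transitive, and $T=B\Gamma/BG$ is simply connected.

\medskip\noindent
(1) \textit{The group $\Pi(X)$ has order at most $p$.} The reduced homology of $T$ is computed by the rows $j\ge1$ of the Hochschild--Serre spectral sequence $H_i(G;H_j(M))$. The row $j=1$ vanishes, since the central element $-1$ acts on $M$ by $-1$. The module $H_2(M)=\bigwedge^2M\cong\Z_p$ is trivial, and $H_1(G;\Z_p)=0$ because $G$ is perfect.

The group $H_0(G;H_3(M))$ is dual to the group of $G$-invariants in $H^4(M;\Z)$, which is the space of quadratic forms on $M$. An invariant form $f$ is constant on non-zero vectors. Then $4f(v)=f(2v)=f(v)$, and so $f=0$. It follows that $H_2(T)\cong\Z_p$ and $H_3(T)=0$.

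By Whitehead's exact sequence \cite{Whitehead}, $\pi_3(T)$ is a quotient of the value of the universal quadratic functor on $\pi_2(T)\cong\Z_p$. For odd $p$ this value is $\Z_p$. Now Corollary~\ref{cor:pi} gives (1).

\medskip\noindent
(2) \textit{The cocycle $\Theta$ is non-zero on $\Pi(X)$.} Choose $v,w\in M$ with $[v,w]=1$. Let $a_j=(x_j,-1)$, where $(x_1,x_2,x_3,x_4)=(0,v,v+w,w)$, and put $\gamma_j=\ve(a_1)\cdots\ve(a_j)\in\Gamma$. The images of $m\in M$ under $\gamma_0,\dots,\gamma_4$ are
\[ m,\quad-m,\quad m+2v,\quad2w-m,\quad m . \]
Thus $\gamma_4=1$, and $c=\sum_{j=1}^4\br{\gamma_{j-1}}\br{a_j}$ is a cycle of $C_1(X)_\Gamma$. It is represented by a loop $\varphi$ in $\cG$ based at $1$.

By Theorem~\ref{thm:main}, the product $c\cdot c$ is the class of the torus $(s,t)\mapsto\varphi(s)\varphi(t)$. Both circle factors give the same loop, so the simple closed curve of slope $(1,-1)$ is null-homotopic in $\cG$. Surgery along it shows that $c\cdot c$ is represented by a sphere. This sphere lifts to the universal cover $\cG(X,\As(X))$ of $\cG$. Hence the class of $c\cdot c$ comes from $\Pi(X)$.

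Since $\ell_{a_j}(m)=2[m,x_j]$, we have
\[ \sum_{j=1}^4\ell_{a_j}(m\gamma_{j-1})=2\bigl([-m,v]+[m+2v,v+w]+[2w-m,w]\bigr)=4 \]
for every $m\in M$. Let $z$ be the image of $c$ in $C_1(X)_M$ under $\gamma\mapsto0\cdot\gamma$. The case $m=0$ shows that $\alpha(\kappa(z))=4$. The image of $c\cdot c$ is $\sum_jz^{\gamma_{j-1}}\br{a_j}$. By \eqref{eq:Theta}, the value of $\Theta$ on it is
\[ \int_{\kappa(z)}\sum_{j=1}^4\ell_{a_j}\circ\gamma_{j-1}=\int_{\kappa(z)}4=12\,\alpha(\kappa(z))=48, \]
which is non-zero in $\Z_p$.

\medskip
By (1) and (2), $\Theta:\Pi(X)\to\Z_p$ is an isomorphism. All values are taken on handlebody-knots by Theorem~\ref{thm:realize}. The value of $\theta$ is the image of $\omega(D;C)$ under a homomorphism $\Pi(X)\to A$ that depends only on $\theta$ and the color of the unbounded region. For trivial $Y$ it is zero by Proposition~\ref{prop:trivialY}.
\end{proof}

Thus, for $p\ge5$, no choice of vertex weights could have produced a non-trivial invariant of this family without region colors. With region colors there is essentially one invariant, and it is given by the quartic cocycle $\Theta$.

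\end{document}
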